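# Exact formulas for the number of meromorphic functions with prescribed critical points and poles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panov and Zvonkine counted meromorphic functions with a given number of poles and critical points of large multiplicities. They showed that this number is asymptotic to a volume, and expressed the volume by a matrix integral, which they computed for $1\times1$ matrices. We give an exact formula for the number itself, in every genus, with all multiplicities and all pole orders prescribed. In genus zero it is a sum over trees. We deduce piecewise polynomiality, the asymptotics with prescribed pole orders, and an explicit formula for all the Panov–Zvonkine volumes. A second exact formula allows an unbounded number of poles and gives, in particular, all pure-cycle Hurwitz numbers.

## 1. Introduction

### 1.1. The numbers

Fix distinct points $w_1,\dots,w_k\in\mathbb C$. Fix a set $A$ of $m$ labels with a colouring $c:A\to\{1,\dots,k\}$, and a set $B$ of $p\ge1$ labels. Put $V=B\sqcup A$.

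For positive integers $n=(n_a)_{a\in A}$ and $\nu=(\nu_s)_{s\in B}$, let $H_g(n;\nu)$ count meromorphic functions on compact connected Riemann surfaces of genus $g$, with distinct marked points labelled by $V$, such that:

- the point $a\in A$ is mapped to $w_{c(a)}$ with local degree $n_a$;
- the point $s\in B$ is a pole of order $\nu_s$;
- there are no other poles or critical points.

Each isomorphism class has weight $1/|\mathrm{Aut}|$. Up to the factorials that account for the labels, every Hurwitz number of the sphere has this form.

Put $\mu_a=n_a$, $\mu_s=-\nu_s$ and $d=\sum\nu_s$. The Riemann–Hurwitz formula reads
$$\sum_{v\in V}(\mu_v-1)=2g-2.\tag{1}$$
If (1) fails, then $H_g=0$.

### 1.2. Previous results

Panov and Zvonkine [PZ1, §2] study the sum over all pole orders,
$$P_{g,p}(n)=\frac1{p!}\sum_\nu H_g(n;\nu).$$
When at least two colours occur, it is a polynomial of degree $4g-4+m+2p$. They prove that its top homogeneous part $Q_{g,p}$ is the volume of a space of graphs glued from circles.

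We use their dual description of this space [PZ1, §4], with the faces labelled. A point of $\mathcal M_{g,p}(l)$ is a connected ribbon graph of genus $g$ with vertex set $A$ and face set $B$, in which adjacent vertices have different colours. Its corners carry positive lengths, summing to $l_a$ around the vertex $a$. Each ribbon graph contributes a product of simplices, with Lebesgue measure divided by $|\mathrm{Aut}|$. Then $Q_{g,p}(l)=\operatorname{vol}\mathcal M_{g,p}(l)/p!$. The *perimeter* of a face is the sum of its corners.

They also construct a Gaussian integral over $k$ matrices of size $N$ whose value is
$$F(N,l)=\sum_{\Pi}\prod_{U\in\Pi}\ \sum_{g,p}N^{2-2g}\,Q_{g,p}\big((l_a)_{a\in U}\big).\tag{2}$$
Here $\Pi$ runs over the partitions of $A$ into blocks containing at least two colours. They compute the integral only for $N=1$, where the genera are not separated.

Frobenius' character formula gives any individual Hurwitz number, but as a sum over all partitions of $d$. The strongest explicit results that I know of are these.

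- **One pole.** Goulden and Jackson [GJ1] solved genus 0. Goupil and Schaeffer [GS] solved all genera for $k=2$, and Poulalhon and Schaeffer [PS] for all $k$.
- **Several poles, genus 0, all colours distinct.** Generating series are known for $p\le3$ with equal $n_a$ [GJ2], and for $p=2$ with arbitrary $n_a$ [Ir]. There is a product formula when the orders of all poles but one sum to less than $\min n_a$ [PZ2].
- **Pure cycles**, meaning one critical point over each critical value. Liu and Osserman [LO] solved genus 0 with four critical points.
- **Three critical values, one of type $(r,1^{d-r})$.** See Kochetkov [Ko] and the recent papers [LS, So].
- **At most two arbitrary profiles**, the remaining ramification being simple or summed over with weights. Here there are formulas as sums over graphs [BDKS], and double Hurwitz numbers are piecewise polynomial [GJV, CJM].

The results below place no restriction on the genus, the number of poles, the colouring or the multiplicities. To my knowledge they are new in this generality.

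### 1.3. The exact formula

Choose a total order on $V$ in which $B$ precedes $A$. An *admissible graph* is a connected simple graph $G$ on $V$ with no edge between elements of $A$ of **different** colours. These are auxiliary graphs, not the ribbon graphs above.

Orient each edge from its smaller to its larger end, and let $\beta(G)=|E(G)|-|V|+1$. For an edge $e=vw$ put $\bar\mu_e=(\mu_v+\mu_w)/2$. For $f\in\mathbb R^{E(G)}$, let $(\partial f)_v$ be the inflow minus the outflow at $v$.

Define polynomials $\gamma_h$ by
$$\sum_{h\ge0}\gamma_h(\mu)u^{2h}=\exp\Big(-\sum_{r\ge1}\frac{B_{2r+1}\big(\frac{\mu+1}2\big)}{r(2r+1)}u^{2r}\Big),$$
where $B_j$ is the Bernoulli polynomial. Thus $\gamma_0=1$ and $\gamma_1=(\mu-\mu^3)/24$. Also $\deg\gamma_h\le3h$, and $\mu$ divides $\gamma_h$ for $h\ge1$.

**Theorem 1.** *If (1) holds, then*
$$H_g(n;\nu)=(-1)^m\sum_{(G,h)}\ \prod_{v\in V}\mu_v^{\deg v-2}\gamma_{h_v}(\mu_v)\sum_{\substack{f\in\mathbb Z_{\ge0}^{E(G)}\\ \partial f=\delta}}\ \prod_{e}\bar\mu_e^{\,2h_e}\binom{f_e+h_e}{2h_e+1}.\tag{3}$$
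*Here $G$ is admissible, $h$ assigns nonnegative integers to its vertices and edges with $\beta(G)+\sum h_v+\sum h_e=g$, and*
$$\delta_v=\mu_v+1-2h_v-\sum_{e\ni v}(h_e+1).$$
*In particular,*
$$H_0(n;\nu)=(-1)^m\sum_{T}\ \prod_{v\in V}\mu_v^{\deg v-2}\prod_{e\in T}\max\Big(0,\ 1+\sum_{v\in S_e}(\mu_v-1)\Big),\tag{4}$$
*where $T$ runs over admissible trees and $S_e$ is the component of $T-e$ containing the larger end of $e$.*

The set of pairs $(G,h)$ does not depend on $n$ or $\nu$. The inner sum in (3) runs over a polytope of dimension at most $g$.

### 1.4. Asymptotics and volumes

Let $l=(l_a)_{a\in A}$ and $\rho=(\rho_s)_{s\in B}$ be positive reals with the same sum $L$. With $\mu_a=l_a$ and $\mu_s=-\rho_s$, define $W_g(l;\rho)$ by
$$\sum_{g\ge0}N^{-2g}W_g=(-1)^m\sum_{G\text{ admissible}}N^{-2\beta(G)}\prod_v\mu_v^{\deg v-2}\int_{\substack{f\ge0\\ \partial f=\mu}}\ \prod_e\frac{\sinh(\bar\mu_ef_e/N)}{\bar\mu_e/N}\,df.\tag{5}$$
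The measure $df$ is normalised by the lattice of integer solutions of $\partial f=0$. For a tree, the integral is evaluation at the unique flow if that flow is nonnegative, and zero otherwise.

**Theorem 2.** *Suppose at least two colours occur, and put $D=4g-3+m+p$.*

*(a) Cut the hyperplane (1) into chambers by the walls*
$$\sum_{v\in S}(\mu_v-1)=j,\qquad \varnothing\ne S\subsetneq V,\quad j\in\{-1,0,\dots,2g-1\}.$$
*On the closure of each chamber, $H_g(n;\nu)$ is given by a polynomial of degree at most $D$.*

*(b) Assume (1) and put $l=d\,n/\sum n_a$. Then*
$$H_g(n;\nu)=W_g(l;\nu)+O(d^{D-1}),$$
*with a constant depending only on $g,m,p$. The function $W_g$ is continuous and homogeneous of degree $D$.*

*(c) The image of the measure on $\mathcal M_{g,p}(l)$ under the perimeter map is $W_g(l;\rho)\,d\rho_1\cdots d\rho_{p-1}$. Hence*
$$Q_{g,p}(l)=\frac1{p!}\int_{\rho>0,\ \sum\rho_s=L}W_g(l;\rho)\,d\rho_1\cdots d\rho_{p-1}.\tag{6}$$

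*(d) The function $W_g$ is strictly positive. Thus $H_g(n;\nu)\sim W_g(l;\nu)$ as $d\to\infty$, uniformly when all $n_a,\nu_s\ge\varepsilon d$ for a fixed $\varepsilon>0$.*

Summing (b) over $\nu$ and using (c) recovers the asymptotic theorem of [PZ1]. Formulas (5) and (6) compute every term of the matrix integral (2), for every $N$. The sum over $g$ is done in closed form, while the sum over $p$ remains a series.

### 1.5. Arbitrarily many poles

The next formula has no variables attached to the poles. Let $A=\{1,\dots,m\}$ with $m\geq 1$, and put
$$\mathcal H_g(n;t)=\sum_{p\ge1}\frac1{p!}\sum_\nu H_g(n;\nu)\,t_{\nu_1}\cdots t_{\nu_p}.$$
Let $X(z)=z+\sum_{j\ge1}t_jz^{-j}$ and $\mathcal S(u)=2\sinh(u/2)/u$. For $a\in A$, and for pairs $a<b$, define
$$U_a=\frac1{\xi_a\mathcal S(\hbar\xi_a)}\exp\Big(\xi_a\big(\mathcal S(\hbar\xi_a)-1\big)z_a+\xi_a\sum_{j\ge1}\big(\mathcal S(j\hbar\xi_a)-1\big)t_jz_a^{-j}\Big),$$
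$$E_{ab}=\exp\Big(\hbar^2\xi_a\xi_b\sum_{j\ge1}j\,\mathcal S(j\hbar\xi_a)\mathcal S(j\hbar\xi_b)(z_a/z_b)^j\Big),$$
$$K_{ab}=1-\mathbf 1_{c(a)\ne c(b)}\,\frac{\hbar^2n_an_b}{(x_a-x_b)^2-\hbar^2(n_a-n_b)^2/4}.$$

Let $\operatorname{ev}$ be the following operation on each coefficient in $\hbar$:

1. Let $\xi_a^q$, for $q\ge0$, act as $\partial_{x_a}^q$ on all factors depending on $x$.
2. Replace $\xi_a^{-1}$ by $-z_aX'(z_a)/n_a$.
3. Set $x_a=X(z_a)$.

Let $\operatorname{CT}$ be the constant term of the expansion in $1\ll|z_1|\ll\dots\ll|z_m|$, and write $z^n=\prod z_a^{n_a}$.

**Theorem 3.** *With $G$ running over all connected simple graphs on $A$,*
$$\mathcal H_g(n;t)=\frac1{\prod n_a}\,[\hbar^{2g+2m-2}]\ \operatorname{CT}\ z^n\operatorname{ev}\Big(\prod_aU_a\sum_G\prod_{ab\in G}(E_{ab}K_{ab}-1)\Big).\tag{7}$$
*In particular,*
$$\mathcal H_0(n;t)=\frac1{\prod n_a}\sum_{T_1\sqcup T_2}\operatorname{CT}\ z^n\prod_{ab\in T_1}\frac{z_az_b}{(z_a-z_b)^2}\ \operatorname{ev}\Big(\prod_a\xi_a^{\deg_{T_1}(a)-1}\prod_{ab\in T_2}\frac{-n_an_b}{(x_a-x_b)^2}\Big).\tag{8}$$
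*The sum is over trees on $A$ with their edges split into two sets $T_1,T_2$, where every edge of $T_2$ joins different colours.*

In two specialisations, (7) is the constant term of an explicit rational function.

- If all $t_j=N$, then $X=z+N/(z-1)$ and $\mathcal H_g=\sum_pP_{g,p}(n)N^p$. This gives the Panov–Zvonkine polynomials with all their lower-order terms.
- If $t=(1,0,0,\dots)$, then $X=z+1/z$ and $\mathcal H_g$ is the Hurwitz number of an arbitrary passport with $\infty$ unramified. Taking all colours distinct gives the pure-cycle numbers for every $m$ and $g$.

**Sources of the method.** The main input is the generalised Frobenius formula of Rattan and Śniady [RS]. We pair it with a dual formula for adding border strips, modelled on Frobenius' residue computation [Ma, I.7]. The use of flows in Section 4 follows [CJM]. The vertex operator computation in Section 5 follows [OP, BDKS]. We apply that computation to added strips and reach ordinary cycles by polynomial continuation in the strip lengths.

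## 2. Characters and residues

Functions of ordered variables $x_1,\dots,x_r$ are expanded in $1\ll|x_1|\ll\dots\ll|x_r|$. Each expansion is a monomial times a power series in $1/x_1,\,x_1/x_2,\dots,x_{r-1}/x_r$.

Write $\operatorname{Res}$ for the coefficient of $(x_1\cdots x_r)^{-1}$. For rational functions it is an integral over large, widely separated nested circles. It is therefore invariant under constant shifts of the variables. It is also multiplicative on functions of disjoint sets of variables.

For nonzero integers $\mu,\mu'$ put
$$C_{\mu,\mu'}(x)=\frac{x^2-(\mu-\mu')^2/4}{x^2-(\mu+\mu')^2/4}=1+\frac{\mu\mu'}{x^2-(\mu+\mu')^2/4}.$$
Then $C_{\mu,-\mu'}=1/C_{\mu,\mu'}$.

For a partition $\lambda$, put $\omega_\lambda=\dim\lambda/|\lambda|!$. Write $\mathrm{ct}(\square)$ for the content of a box, its column minus its row. Let $I_r=\{-\frac{r-1}2,-\frac{r-3}2,\dots,\frac{r-1}2\}$ and define
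$$R_{\lambda,1}(x)=x\prod_{\square\in\lambda}\Big(1-\frac1{(x-\mathrm{ct}(\square))^2}\Big),\qquad R_{\lambda,\mu}(x)=\prod_{j\in I_{|\mu|}}R_{\lambda,1}(x+j)^{\operatorname{sgn}\mu}.$$
The function $R_{\lambda,1}$ is the reciprocal of the Cauchy transform of Kerov's transition measure, denoted $H$ in [RS].

We have $\sum_{j\in I_n}j^{2r}=2B_{2r+1}(\frac{n+1}2)/(2r+1)$, and this polynomial is odd in $n$. Taking logarithms therefore gives, for both signs of $\mu$,
$$R_{\varnothing,\mu}(x)=\sum_{h\ge0}\gamma_h(\mu)x^{\mu-2h}.\tag{9}$$

The contents of a border strip $\kappa/\lambda$ of length $r$ form a set $y+I_r$. Call $y$ the *centre* of the strip. Its *sign* is $(-1)^{\#\text{rows}-1}$. Telescoping first over $I_{|\mu|}$ and then over $I_r$ gives
$$R_{\kappa,\mu}(x)=R_{\lambda,\mu}(x)\,C_{\mu,-r}(x-y).\tag{10}$$

For positive integers $n_1,\dots,n_r$ with sum $K\le|\lambda|$, put
$$\Sigma_{n_1,\dots,n_r}(\lambda)=\frac{|\lambda|!}{(|\lambda|-K)!}\,\frac{\chi^\lambda(n_1,\dots,n_r,1^{|\lambda|-K})}{\dim\lambda}.$$
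Put $\Sigma_{n_1,\dots,n_r}(\lambda)=0$ if $K>|\lambda|$. After the shift $z_a=x_a+(n_a-1)/2$, the formula of Rattan and Śniady [RS, Theorem 5] reads
$$\Sigma_{n_1,\dots,n_r}(\lambda)=\operatorname{Res}\ \prod_a\frac{R_{\lambda,n_a}(x_a)}{-n_a}\prod_{a<b}C_{n_a,n_b}(x_a-x_b).\tag{11}$$

We need its counterpart for negative indices.

**Lemma 4.** *For positive integers $\nu_1,\dots,\nu_p$ and a polynomial $\Phi$,*
$$\operatorname{Res}\ \Phi(x)\prod_s\frac{R_{\lambda,-\nu_s}(x_s)}{\nu_s}\prod_{s<s'}C_{-\nu_s,-\nu_{s'}}(x_s-x_{s'})=\sum\epsilon\,\Phi(y_1,\dots,y_p)\frac{\omega_{\lambda^p}}{\omega_\lambda}.$$
*The sum is over chains $\lambda=\lambda^0\subset\dots\subset\lambda^p$ in which $\lambda^s/\lambda^{s-1}$ is a border strip of length $\nu_s$. Here $y_s$ is its centre and $\epsilon$ is the product of the signs.*

*Proof.* Write $r=\nu_1$. Choose $M\ge\ell(\lambda)+r$ and put $\alpha_i=\lambda_i-i+M$ for $1\le i\le M$. Telescoping along rows gives
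$$R_{\lambda,1}(x)=(x+M)\prod_i\frac{x+M-1-\alpha_i}{x+M-\alpha_i}.$$
Hence, with $u=x+M-(r+1)/2$,
$$R_{\lambda,-r}(x)=\frac1{(u+1)\cdots(u+r)}\prod_i\frac{u+r-\alpha_i}{u-\alpha_i}.$$
The numbers $0,\dots,r-1$ occur among the $\alpha_i$, so the first denominator cancels. The remaining poles are simple, and the residue at $u=\alpha_i$ is
$$r\,\frac{\alpha_i!}{(\alpha_i+r)!}\prod_{j\ne i}\frac{\alpha_i+r-\alpha_j}{\alpha_i-\alpha_j}.$$

This vanishes if $\alpha_i+r$ is some $\alpha_j$. Otherwise, replacing $\alpha_i$ by $\alpha_i+r$ adds a border strip $\kappa/\lambda$ with centre $\alpha_i-M+(r+1)/2$, which is the position of the pole. Every strip of length $r$ arises once in this way, and its sign is that of the permutation which reorders the $\alpha$'s. Since
$$\omega_\lambda=\frac{\prod_{i<j}(\alpha_i-\alpha_j)}{\prod_i\alpha_i!},$$
the residue equals $r\,\omega_\kappa/\omega_\lambda$ times the sign of the strip.

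Now integrate over $x_1$ first. Inside the smallest circle, the only poles are those just found. At such a pole, (10) turns $R_{\lambda,-\nu_s}(x_s)C_{-\nu_1,-\nu_s}(x_1-x_s)$ into $R_{\kappa,-\nu_s}(x_s)$. Induction on $p$ finishes the proof. ∎

## 3. Proof of Theorem 1

**Step 1: a residue for disconnected covers.** Let $H^\bullet(n;\nu)$ count possibly disconnected covers. Let $n^{(i)}$ list the $n_a$ of colour $i$.

In $\mathbb Z[S_d]$, sum the products of disjoint labelled cycles of lengths $n^{(i)}$ over all choices of these cycles. A cycle of length 1 is a marked fixed point. The resulting central element acts in the representation $\lambda$ by $\Sigma_{n^{(i)}}(\lambda)/\prod_{c(a)=i}n_a$. The analogous element for the poles acts by $\chi^\lambda(\nu)/(\omega_\lambda\prod\nu_s)$.

By Riemann's existence theorem, $d!\,H^\bullet$ is the coefficient of the identity in the product of these $k+1$ elements. Thus
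$$H^\bullet(n;\nu)=\frac1{\prod n_a\prod\nu_s}\sum_{\lambda\vdash d}\omega_\lambda\,\chi^\lambda(\nu)\prod_i\Sigma_{n^{(i)}}(\lambda).\tag{12}$$

Insert (11) for each colour. By the Murnaghan–Nakayama rule, $\chi^\lambda(\nu)$ is the signed number of chains of border strips from $\varnothing$ to $\lambda$. For such a chain, (10) gives
$$R_{\lambda,n_a}(x_a)=R_{\varnothing,n_a}(x_a)\prod_sC_{n_a,-\nu_s}(x_a-y_s).$$
The coefficients of this series in $1/x_a$ are polynomials in the centres $y_s$. We can therefore apply Lemma 4 coefficientwise, starting from the empty partition. The result is
$$H^\bullet(n;\nu)=\frac{(-1)^m}{\prod_v\mu_v^2}\operatorname{Res}\ \prod_{v\in V}R_{\varnothing,\mu_v}(x_v)\ {\prod_{v<w}}'\,C_{\mu_v,\mu_w}(x_v-x_w).\tag{13}$$
The prime omits pairs in $A$ of different colours.

**Step 2: connected covers.** Formula (13) holds for every nonempty subset of $V$. For a subset without poles, both sides vanish, by (11) with $\lambda=\varnothing$.

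Every component of a cover contains a labelled pole. So the left side is a sum, over set partitions of $V$, of products of connected counts. On the right, write $C=1+(C-1)$ and expand. This gives a sum over graphs on $V$, and each term factors over the components of its graph. By induction on $|V|$, the connected count equals the sum over connected graphs, which are exactly the admissible ones.

**Step 3: taking the residue.** For an edge $e=vw$ with $v<w$,
$$C_{\mu_v,\mu_w}(x_v-x_w)-1=\mu_v\mu_w\sum_{h\ge0}\frac{\bar\mu_e^{\,2h}}{(x_w-x_v)^{2h+2}}=\mu_v\mu_w\sum_{h,f\ge0}\bar\mu_e^{\,2h}\binom{f+h}{2h+1}x_v^{f-h-1}x_w^{-f-h-1}.$$
Use this on the edges and (9) at the vertices. The exponent of $x_v$ is then $\delta_v-1-(\partial f)_v$. So the residue selects the terms with $\partial f=\delta$.

This condition forces $\sum\delta_v=0$. By (1), that is equivalent to $\beta(G)+\sum h_v+\sum h_e=g$. This proves (3).

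If $g=0$, then $G$ is a tree and $h=0$. The degrees of the vertices in $S_e$ sum to $2|S_e|-1$. The unique solution of $\partial f=\delta$ is therefore
$$f_e=\sum_{v\in S_e}(\mu_v+1-\deg v)=1+\sum_{v\in S_e}(\mu_v-1).$$
This proves (4). ∎

## 4. Proof of Theorem 2

We use the theorem on unimodular vector partition functions [DM, St]. Suppose a unimodular list of vectors spans a vector space and a pointed cone in it. Subdivide this cone by all hyperplanes spanned by vectors of the list. On each closed chamber, the number of ways to write a lattice point as a nonnegative integer combination of the vectors is a polynomial. Its degree is at most the number of vectors minus the dimension.

**Lemma 5.** *Let $G$ be a connected, acyclically oriented graph. Let $\phi(f)=\prod_e\phi_e(f_e)$, where the $\phi_e$ are polynomials with $\phi_e(0)=0$. For integer $\delta$ with $\sum\delta_v=0$, put*
$$\Phi(\delta)=\sum_{f\in\mathbb Z_{\ge0}^{E(G)},\ \partial f=\delta}\phi(f).$$
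*Consider the walls $\sum_{v\in S}\delta_v=0$, where $S$ and its complement induce connected subgraphs. On each closed chamber, $\Phi$ is a polynomial of degree at most $\deg\phi+\beta(G)$. Its homogeneous part of that degree is the integral of the top part of $\phi$ over the real flow polytope, and is continuous in $\delta$.*

*Proof.* Expand each $\phi_e$ in the basis $\binom{f+r}r$, $r\geq0$. Such a weight amounts to replacing $e$ by $r+1$ parallel edges. The incidence vectors of a multigraph are unimodular. The hyperplanes they span come from spanning forests with two trees, and these are the stated walls. The cited theorem thus handles the chambers inside the cone $\partial(\mathbb R_{\ge0}^{E(G)})$.

On the other closed chambers $\Phi=0$. Indeed, a strictly positive flow maps to the interior of the cone, and every other flow has weight zero.

The top part is identified by Riemann sums. The polynomials of two chambers agree at all lattice points of their common face, so their top parts agree on that face. ∎

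### Parts (a) and (b)

Fix a term $(G,h)$ of (3). Since $|V|\ge3$, deleting the leaves of $G$ leaves a nonempty connected graph $G'$.

Negative powers of $\mu_v$ occur only at leaves. If $v$ is a leaf with edge $e$, then $f_e=\pm\delta_v$, with the sign fixed by the orientation. The leaf gives the factor
$$\mathbf 1_{\pm\delta_v\ge0}\ \frac{\gamma_{h_v}(\mu_v)}{\mu_v}\binom{\pm\delta_v+h_e}{2h_e+1}.\tag{14}$$
If $h_v>0$, then $\mu_v$ divides $\gamma_{h_v}$. If $h_v=0$, then $\delta_v=\mu_v-h_e$. Since $\binom{f+h}{2h+1}$ is odd in $f$, the binomial equals $\pm\binom{\mu_v}{2h_e+1}$, which is again divisible by $\mu_v$. So, for $\mu_v\neq0$, the factor (14) is a polynomial on each closed side of $\delta_v=0$.

The term $(G,h)$ is the product of the factors (14), a polynomial in $\mu$, and a flow sum on $G'$ of the kind in Lemma 5. All its walls have the form $\sum_{v\in S}\delta_v=0$, with $S$ and $V\setminus S$ connected in $G$.

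To locate such a wall, let $g_S$ be $\beta(G[S])$ plus the sum of $h$ over the vertices and edges of $G[S]$. Let $\tau\ge1$ be the sum of $h_e+1$ over the edges between $S$ and its complement. Then
$$\sum_{v\in S}\delta_v=\sum_{v\in S}(\mu_v-1)-j_S,\qquad j_S=2g_S-2+\tau\ge-1.$$
Since $j_S+j_{V\setminus S}=2g-2$, we also have $j_S\le2g-1$.

The degree of the term is at most
$$(2\beta(G)-2)+3\sum_vh_v+\sum_e(4h_e+1)+\beta(G)=D-\sum_vh_v.$$
This proves (a). It also shows that terms with some $h_v>0$ are $O(d^{D-1})$.

Now suppose all $h_v=0$. Let $\mu'$ have entries $l_a$ and $-\nu_s$. It has the same signs as $\mu$, and both $\mu-\mu'$ and $\delta-\mu'$ are bounded.

By Lemma 5, we may replace the flow sum on $G'$ by the integral of $\prod f_e^{2h_e+1}/(2h_e+1)!$ with $\delta$ replaced by $\mu'$. The error is of order one less in $d$, because this integral is continuous, homogeneous and piecewise polynomial.

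Likewise we may replace (14) by
$$\mathbf 1_{\pm\mu'_v>0}\ \frac{(\pm\mu_v')^{2h_e+1}}{\mu_v'\,(2h_e+1)!}.$$
This is exact if $h_e=0$, and has error $O(d^{2h_e-1})$ otherwise. Finally, replace $\mu$ by $\mu'$ in the polynomial factor.

The total error is $O(d^{D-1})$. The resulting sum over $(G,h)$ is the coefficient of $N^{-2g}$ in (5). Each of its terms is homogeneous of degree $D$ and continuous for positive $l,\rho$. This proves (b).

### Part (c)

First take $l$ integral, put $n=Tl$, and let the integer $T$ tend to infinity.

We use the description of covers as constellations [PZ1, §§1–2]. The point $a$ is an $n_a$-gon, the vertices of the polygons are the sheets, and the remaining faces are the poles. There are finitely many ways of gluing the polygons, up to the numbers of edges between gluing points.

Constellations with three polygons at a common vertex number $O(T^{D+p-2})$. The others are exactly the points of $\mathcal M_{g,p}(Tl)$ with integer corner lengths, with the same automorphism groups. This space has dimension $D+p-1$.

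Let $\sigma_i$ be the monodromy around $w_i$. The boundary of the face $s$ is traced by applying the product of the $\sigma_i$ a total of $\nu_s$ times. Each application traverses at least one edge, because no sheet is fixed by all the $\sigma_i$. By (1), the total number of edges is $d+2g-2+m+p$. So the perimeter of the face $s$ lies between $\nu_s$ and $\nu_s+2g-2+m+p$.

Let $\psi$ be a continuous, compactly supported function on $\mathbb R_{>0}^B$. By the above and Riemann sums,
$$T^{-(D+p-1)}\sum_\nu H_g(Tl;\nu)\,\psi(\nu/T)\longrightarrow\int_{\mathcal M_{g,p}(l)}\psi(\text{perimeters}).$$
By (b), the same expression tends to $\int\psi(\rho)W_g(l;\rho)\,d\rho_1\cdots d\rho_{p-1}$. This proves (c) for integral $l$. Homogeneity extends it to rational $l$, and continuity to all $l$.

### Part (d)

We first show, by induction on $m+p$, that every $\rho$ is the perimeter vector of a point of $\mathcal M_{g,p}(l)$. Fix $a,b\in A$ of different colours.

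Suppose $m=2$. Join $a$ to $b$ by $2g+1$ edges with the same cyclic order at both ends. This gives genus $g$ and one face. Double an edge $p-1$ times. Every face has corners at both vertices. For $v\in\{a,b\}$, distribute the length $l_v\rho_s/L$ among the corners of the face $s$ at $v$.

Suppose $m>2$. Choose a third vertex $u$ and a face $s$. In the last two cases below $\rho_s<L$, so $p\ge2$. Let $\eta>0$ be small.

- **Case $l_u<\rho_s$.** Realise the data without $u$ and with perimeter $\rho_s-l_u$ for $s$. The face $s$ has corners of two colours, so it has one whose colour is not $c(u)$. Attach $u$ as a leaf inside that corner.
- **Case $l_u>\rho_s$.** Realise the data without $s$ and with length $l_u-\rho_s$ for $u$. Double an edge $uv$ to create a digon $s$, with corners $\rho_s-\eta$ at $u$ and $\eta$ at $v$. In a face next to the digon, move length $\eta$ from the corner at $v$ to the corner at $u$.
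- **Case $l_u=\rho_s$.** Realise the data without $u$ and $s$. Choose a corner at a vertex $v$ with $c(v)\ne c(u)$. Attach $u$ there by a double edge enclosing the digon $s$, with corners $l_u-\eta$ at $u$ and $\eta$ at $v$. Give the other corner of $u$ length $\eta$. Shorten the two pieces of the old corner by $\eta$ in total.

This completes the induction.

The vertex–face incidence graph of a connected ribbon graph is connected. So the linear map from corner lengths to $(l,\rho)$ is onto the hyperplane $\sum l_a=\sum\rho_s$. For fixed $l$, the perimeter map is therefore an affine submersion at the point just constructed. Its image measure has density bounded below by a positive constant near $\rho$. By (c) and continuity, $W_g(l;\rho)>0$.

The last assertion of (d) follows from (b) and compactness. ∎

## 5. Proof of Theorem 3

Let $s_\lambda(t)$ be the Schur function with power sums $t_1,t_2,\dots$. For a function $\Phi$ on partitions, define the formal series
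$$\langle\Phi\rangle=e^{-t_1}\sum_\lambda\omega_\lambda\, s_\lambda(t)\,\Phi(\lambda).$$

Multiply (12) by $t_{\nu_1}\cdots t_{\nu_p}/p!$ and sum over $p$ and $\nu$. A component containing no point of $A$ is unramified over $\mathbb C$, hence is a single sheet. Such components contribute the factor $e^{t_1}$. Using (11), we obtain
$$\sum_{\Pi}\prod_{J\in\Pi}\sum_g\mathcal H_g(n_J;t)=\frac1{\prod n_a}\Big\langle\operatorname{Res}\ K(x)\prod_a\frac{R_{\lambda,n_a}(x_a)}{-n_a}\prod_{a<b}C_{n_a,n_b}(x_a-x_b)\Big\rangle.\tag{15}$$
Here $\Pi$ runs over all set partitions of $A$, and $K=\prod_{a<b}K_{ab}|_{\hbar=1}$. The factor $K$ cancels the factors $C_{n_a,n_b}$ with $c(a)\ne c(b)$.

Define
$$\Omega(z,\xi)=\prod_aU_a\,e^{(X(z_a)-z_a)\xi_a}\prod_{a<b}E_{ab}\,\Big|_{\hbar=1}=\sum_{q,j}\Omega_{q,j}\,\xi^qz^j,$$
where $q,j\in\mathbb Z^m$ and all $q_a\ge-1$. The definitions give two properties.

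1. After the substitution $\xi_a=\eta_a/z_a$, the product $\Omega\prod\xi_a$ is a power series in $1/z_1,z_1/z_2,\dots$ with coefficients polynomial in $\eta$ and $t$. So only finitely many terms have a given value of $q-j$.
2. In $\Omega\prod\xi_a$, every occurrence of $z_a$ comes with a positive power of $\xi_a$. So $q_a=-1$ implies $j_a=0$. The same holds for $\prod U_a\prod E_{ab}$.

Put $(r)_q=r(r-1)\cdots(r-q+1)$ for $q\ge0$, and $(r)_{-1}=1/(r+1)$.

**Lemma 6.** *For all nonzero integers $\mu_1,\dots,\mu_m$ and all $r\in\mathbb Z^m$,*
$$\Big\langle\operatorname{Res}\ x^r\prod_a\frac{R_{\lambda,\mu_a}(x_a)}{-\mu_a}\prod_{a<b}C_{\mu_a,\mu_b}(x_a-x_b)\Big\rangle=\sum_{q-j=r+\mu}\Omega_{q,j}\prod_a(r_a)_{q_a}.\tag{16}$$

By property 1 the right side is a finite sum. It is well defined: if $q_a=-1$, then $r_a+1=-\mu_a\ne0$ by property 2.

*Proof.* **First suppose all $\mu_a=-\nu_a<0$ and all $r_a\ge0$.** On symmetric functions with power sums $\mathsf p_i$, define
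$$\mathcal E_\nu(\xi)\,s_\lambda=\sum_\kappa\pm\, e^{\xi y}s_\kappa.$$
The sum is over border strips $\kappa/\lambda$ of length $\nu$, with their signs and centres $y$. The boson–fermion correspondence gives the standard formula [BDKS, §2]
$$\mathcal E_\nu(\xi)=[z^\nu]\ \frac1{\varsigma(\xi)}\exp\Big(\sum_{i\ge1}\frac{\varsigma(i\xi)}i z^i\,\mathsf p_i\Big)\exp\Big(\sum_{i\ge1}\varsigma(i\xi)z^{-i}\frac{\partial}{\partial\mathsf p_i}\Big),\tag{17}$$
where $\varsigma(\xi)=2\sinh(\xi/2)$.

Apply $e^{-t_1}\mathcal E_{\nu_m}(\xi_m)\cdots\mathcal E_{\nu_1}(\xi_1)$ to
$$\sum_\lambda s_\lambda(t)s_\lambda(\mathsf p)=\exp\sum_i t_i\mathsf p_i/i.$$
Then set $\mathsf p=(1,0,0,\dots)$, which sends $s_\kappa$ to $\omega_\kappa$. By Lemma 4, the coefficient of $\prod\xi_a^{r_a}/r_a!$ in the result is the left side of (16).

On the other hand, the second exponential in (17) just shifts the $\mathsf p_i$. So the result equals
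$$[z^\nu]\ \prod_a\frac{\exp\big(\varsigma(\xi_a)z_a+\sum_i\varsigma(i\xi_a)t_iz_a^{-i}/i\big)}{\varsigma(\xi_a)}\ \prod_{a<b}\exp\sum_i\frac{\varsigma(i\xi_a)\varsigma(i\xi_b)}i\Big(\frac{z_a}{z_b}\Big)^i.$$
This is $[z^\nu]\,\Omega\,e^{\sum z_a\xi_a}$. The coefficient of $\xi^r/r!$ in $\xi^qe^{z\xi}$ is $(r)_qz^{r-q}$. This proves (16) in the first case.

**General case.** Fix the vector $\theta=r+\mu$ and a monomial in $t$. We claim that the coefficient of this monomial on each side of (16), multiplied by $\prod\mu_a$, is a polynomial in $\mu$.

On the left, only finitely many $\lambda$ contribute. By (9) and (10),
$$x^{-\mu}R_{\lambda,\mu}(x)=\Big(\sum_h\gamma_h(\mu)x^{-2h}\Big)\prod_{\square\in\lambda}C_{\mu,-1}(x-\mathrm{ct}(\square)).$$
This is a power series in $1/x$ whose coefficients are polynomials in $\mu$, the same for both signs of $\mu$. The factors $C_{\mu_a,\mu_b}(x_a-x_b)$ also have polynomial coefficients. The residue extracts the coefficient of a monomial that depends only on $\theta$.

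On the right, the index set is finite and depends only on $\theta$. Each factor $(\theta_a-\mu_a)_{q_a}$ is a polynomial or equals $-1/\mu_a$. This proves the claim.

By the first case, the two polynomials agree whenever all $\mu_a<\min(0,\theta_a)$. Hence they are identical. ∎

Now expand $K(x)$ into monomials $x^r$ and apply Lemma 6 with $\mu=n$. Since $K$ is a power series in $1/x_1,x_1/x_2,\dots$, only finitely many monomials contribute. The average in (15) becomes
$$\operatorname{CT}\ z^n\,\big[\Omega(z,\partial_x)K(x)\big]_{x=z}.$$
Here $\partial^qx^r=(r)_qx^{r-q}$. We set $\partial^{-1}x^{-1}=0$, since this term never occurs in (16).

By Taylor's formula, the factor $e^{(X(z_a)-z_a)\xi_a}$ moves the evaluation point from $z_a$ to $X(z_a)$. For the terms of $\prod U_a\prod E_{ab}$ with a nonnegative power of $\xi_a$, this is the rule $\operatorname{ev}$.

For a term containing $\xi_a^{-1}$, the monomial $x_a^r$ becomes $Y(z_a)$, where
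$$Y=\frac{X^{r+1}}{r+1}\quad(r\ne-1),\qquad Y=\log(X/z)\quad(r=-1).$$
By property 2, the only other factor involving $z_a$ is $z_a^{n_a}$. Integration by parts gives, in both cases,
$$\operatorname{CT}z^{n_a}Y=-\frac1{n_a}\operatorname{CT}z^{n_a+1}Y'=\operatorname{CT}z^{n_a}\Big(-\frac{zX'}{n_a}\Big)X^r.$$
This is again the rule $\operatorname{ev}$. So (15) equals
$$\frac1{\prod n_a}\operatorname{CT}\ z^n\operatorname{ev}\Big(\prod_aU_a\prod_{a<b}E_{ab}K_{ab}\Big)\Big|_{\hbar=1}.$$

Write $E_{ab}K_{ab}=1+(E_{ab}K_{ab}-1)$ and take connected parts as in Step 2 of Section 3. This shows that $\sum_g\mathcal H_g$ is the expression in (7) evaluated at $\hbar=1$, with no coefficient in $\hbar$ extracted.

It remains to separate the genera. Give $z_a,x_a,\hbar$ weight 1, give $\xi_a$ weight $-1$, and give $t_j$ weight $j+1$. Then $U_a$ has weight 1, the factors $E_{ab}$ and $K_{ab}$ have weight 0, and $\operatorname{ev}$ preserves weight. So the constant term is a polynomial in $\hbar$ and $t$, homogeneous of weight $\sum n_a+m$.

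By (1), $\mathcal H_g$ is homogeneous of weight $\sum n_a-m+2-2g$. It is therefore the coefficient of $\hbar^{2g+2m-2}$. This proves (7).

Each edge factor is divisible by $\hbar^2$. So for $g=0$ only trees contribute, through the leading terms of all factors. This gives (8). ∎

## 6. Examples

These checks are not used in the proofs. In all of them the colours are distinct.

1. **One pole.** The only admissible graph is the star. Formula (4) gives the known value $d^{m-2}$. Formula (5) gives
$$\sum_gN^{-2g}Q_{g,1}(l)=L^{m-2}\prod_a\mathcal S\big(l_a(L-l_a)/N\big).$$
The term $g=0$ is the volume $L^{m-2}$ found in [PZ1].

2. **Genus 0, $m=p=2$.** Formula (4) gives
$$\nu_2-\max(0,n_1-1-\nu_1)-\max(0,n_2-1-\nu_1)=\min(n_1-1,\,n_2-1,\,\nu_1,\,\nu_2).$$
This is the number of ways to glue two polygons at two vertices with the given pole orders.

3. **Genus 1, $n=(4,4)$, $\nu=(2,2)$.** In (3), the 4-cycle contributes $8$, the graphs with a triangle contribute $-24$, and the trees contribute $33/2$. The total is $1/2$. Directly, $S_4$ contains six ordered pairs of 4-cycles with product of type $(2,2)$, and the poles have two labellings. This gives $12/4!=1/2$.

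4. **Theorem 3.** For $n=(2,2,2)$, formula (8) gives $4t_4+4t_1t_2$. For $n=(2,2,2,2)$ and $X=z+1/z$, the stars centred at $1$ and $2$ contribute $4$ each, the path $1,2,3,4$ contributes $-4$, and the other trees contribute $0$. The total $4$ agrees with the value $\min_a n_a(d+1-n_a)$ of [LO], where $d=3$.
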